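\documentclass[12pt]{article}
\usepackage{amsmath}
\def\d{\partial}
\def\tr{{\rm tr}\,}

\begin{document}

\title{Cosmic no-hair theorems for $k$-essence without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rendall proved late time acceleration and isotropization for homogeneous
$k$-essence spacetimes whose energy density has a positive lower bound. Here
both the lower bound and the symmetry are removed. Under explicit conditions
on the slow-roll parameters and the sound speed, an accelerated flat FLRW
solution with Lagrangian $L(\phi,X)$ is shown to be nonlinearly stable to the
future, and to govern an open set of solutions on every closed orientable
three-manifold. This covers every accelerated power-law $k$-attractor,
whatever its sound speed, and quintessence with inverse power, intermediate
and asymptotically exponential potentials. The ghost condensate and a class of
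large inhomogeneous data are also treated. For Bianchi types I-VIII with
ordinary matter a comparison theorem gives convergence to $k$-attractors and
the optimal constant in the isotropization criterion for quintessence.
\end{abstract}

\section{Introduction}

Accelerated expansion is expected to erase anisotropy, spatial curvature and
inhomogeneity. For homogeneous spacetimes this was proved by Wald \cite{wald}
for a cosmological constant, and was extended to scalar fields with various
potentials in \cite{km}, \cite{intermediate}. Rendall \cite{rendall} treated
$k$-essence, a scalar field with Lagrangian $L(\phi,X)$, where
$X=-\frac12\nabla_\alpha\phi\nabla^\alpha\phi$ \cite{adm}, \cite{ams}. His
theorems concern Bianchi types I-VIII and need a positive lower bound for the
energy density of the field. They therefore miss the power-law solutions of
the models $L=\phi^{-2}\tilde L(X)$, known as $k$-attractors, and
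isotropization for these was left open. Special Bianchi I models were studied
in \cite{cf}. For quintessence, $L=X-V(\phi)$, isotropization was obtained in
\cite{rendall} when $\limsup(-V'/V)<4\sqrt{\pi/3}$, whereas flat isotropic
models accelerate up to the value $4\sqrt\pi$.

Without symmetry, future stability is known for a cosmological constant
\cite{friedrich86}, for quintessence near a positive nondegenerate minimum of
the potential \cite{ring08}, and for certain potentials with a positive limit
\cite{amv}. It is known for fluids with a true or effective cosmological
constant \cite{rs}, \cite{lw}, \cite{liuwei}, which include some Lagrangians
$L(X)$. When the energy density tends to zero, the closest result is
Ringstr\"om's theorem \cite{ring09} for an exactly exponential potential. It
generalized \cite{hr}, and was extended to include a Maxwell field in
\cite{li} and to a range of decelerated solutions on the torus in
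\cite{bernhardt}. All of these power-law results have a canonical kinetic term.

The main result of this paper, Theorem 3, is a global stability theorem without
symmetry for general $L(\phi,X)$. It needs neither a lower bound for the
energy density nor a particular form of the Lagrangian. The exponential
potential is the special case of a $k$-attractor with $\tilde L$ affine. The
speed of sound may exceed that of light or tend to zero.

Units are chosen so that $G_{\alpha\beta}=T_{\alpha\beta}$. The two constants
above then become $\sqrt{2/3}$ and $\sqrt2$. Throughout, $L$ is smooth on an
open subset of $\{X>0\}$ whose sections $\phi={\rm const}$ are intervals, and
on this set
\begin{equation}\label{basics}
L_X>0,\qquad L_X+2XL_{XX}>0,\qquad \rho:=2XL_X-L>0 .
\end{equation}
Let $v=\sqrt{2X}$. The field is taken to increase towards the future, so that
$u^\alpha=-v^{-1}\nabla^\alpha\phi$ is a future-pointing unit vector. The
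energy-momentum tensor is that of a perfect fluid with velocity $u$, density
$\rho$ and pressure $p=L$. Put $w=p/\rho$. By (\ref{basics}) the momentum
$P=vL_X$ is an increasing function of $v$ and can replace $X$ as a variable.
At fixed $\phi$,
\begin{equation}\label{thermo}
\rho+p=vP,\qquad \frac{\d\rho}{\d P}=v,\qquad
\frac{\d\log v}{\d\log P}=c^2:=\frac{L_X}{L_X+2XL_{XX}} ,
\end{equation}
where $c>0$ is the speed of sound. With $\theta=\nabla_\alpha u^\alpha$ the
equation of motion is equivalent to
\begin{equation}\label{motion}
u(\rho)=-\theta vP .
\end{equation}

Section \ref{reference} introduces the isotropic solutions which serve as
references. Section \ref{hom} deals with homogeneous spacetimes containing
ordinary matter. Section \ref{nosym} proves the stability theorem, and Section
\ref{large} combines it with the homogeneous results to treat large data. The
hyperbolic reduction is derived in Appendix 1 and the energy estimate in
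Appendix 2.

\section{Reference solutions}\label{reference}

A {\it reference solution} is an expanding, spatially flat FLRW solution with
$k$-essence as its only matter, defined for all $\tau=\log a\in[0,\infty)$,
where $a$ is the scale factor. Its quantities carry a bar, so that
$3\bar H^2=\bar\rho$. Its slow-roll parameters, which need not be small, are
\begin{equation}
\epsilon=-\frac{d\log\bar H}{d\tau}=\frac32(1+\bar w)>0,\qquad
\eta=\frac{d\log\epsilon}{d\tau}.
\end{equation}
It provides coordinates $(\tau,y)$ in the $(\phi,P)$-plane through
$\phi=\bar\phi(\tau)$, $P=\bar P(\tau)e^y$. In particular $c=c(\tau,y)$. The
stability theorem uses the following conditions. There are constants
$\kappa\in(0,1)$, $\tau_*\ge0$ and $y_*>0$ such that the strip
$\tau\ge\tau_*$, $|y|\le y_*$ lies in the domain of $L$, and on this strip:
\begin{enumerate}
\item $\epsilon\le1-\kappa$;
\item $\eta$ and $c$ are bounded, as are $\d_\tau\log c$, $\d_y\log c$ and
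each of their $y$-derivatives;
\item $3-\epsilon+\eta\ge\kappa$.
\end{enumerate}

All the coefficients needed later are determined by $\epsilon$ and $c$. Define
\begin{equation}
n=\frac{\bar v}{v}=\exp\Big(-\int_0^yc^2(\tau,z)\,dz\Big),\qquad
Q=\int_0^y\frac{e^z}{n(\tau,z)}\,dz .
\end{equation}
By (\ref{thermo}), $\d_y\rho=\rho+p=2\epsilon\bar H^2e^y/n$, and so
$\rho=\bar H^2(3+2\epsilon Q)$. Put
\begin{equation}
\mu=\frac{\sqrt{3\rho}}{\bar H}=\sqrt{9+6\epsilon Q},\qquad
f=-\frac{\d_\tau\rho}{\d_y\rho}=\frac{3+(2\epsilon-\eta)Q-\d_\tau Q}{\d_yQ},
\end{equation}
and $G=f-n\mu$. Under conditions 1 and 2, after decreasing $y_*$ if necessary,
the functions $c$, $n$, $n^{-1}$, $\mu$, $f$ and each of their $y$-derivatives
are bounded on the strip. At $y=0$ we have $n=1$, $f=\mu=3$,
$\d_yf=2\epsilon-\eta-3(1+c^2)$ and $\d_y(n\mu)=\epsilon-3c^2$. Hence
\begin{equation}\label{G}
G(\tau,0)=0,\qquad \d_yG(\tau,0)=-(3-\epsilon+\eta).
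\end{equation}
Other flat FLRW solutions obey $dy/d\tau=G$. Thus (\ref{G}) is the familiar
attractor property \cite{sb}, \cite{adm}, and condition 3 asks only for
stability within that class.

Consider $L=\phi^{-2}\tilde L(X)$ with $\phi>0$, and write
$P=\phi^{-2}\tilde P$, $\rho=\phi^{-2}\tilde\rho$. In the homogeneous case,
with $\theta=3H$, equation (\ref{motion}) reads
\begin{equation}\label{ptilde}
d\tilde P/dt=-3H\tilde P+2\tilde\rho/\phi .
\end{equation}
A $k$-attractor is a reference solution with $X$ equal to a constant $X_*$. It
exists when $3\tilde P^2=4\tilde\rho$ at $X_*$, and then
$\epsilon=2/\tilde L'(X_*)$. Here $\eta=0$ and $c$ depends only on $y$. So
{\it every accelerated $k$-attractor satisfies conditions 1-3}. The inequality
involving $\tilde L''$ which is given as a stability condition in Section 4 of
\cite{rendall} is not needed. Indeed it fails for the exponential potential
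$V_0e^{-\lambda\chi}$, which the substitution $\phi=e^{\lambda\chi/2}$ turns
into $\tilde L=4\lambda^{-2}X-V_0$.

\section{Homogeneous solutions with ordinary matter}\label{hom}

In this section a {\it Bianchi solution} is an initially expanding solution of
type I-VIII containing $k$-essence and, possibly, ordinary matter. The latter
is coupled to $\phi$ only through gravity, has density $\rho^M$, and obeys the
dominant and strong energy conditions. Let $\sigma$ be the shear, let $R\le0$
be the spatial scalar curvature, and define $a$ by $\dot a=Ha$. The constraint
and evolution equations (see \cite{rendall}, Section 3) give
\begin{gather}
Z:=9H^2-3\rho=\tfrac32(|\sigma|^2-R)+3\rho^M\ge0,\qquad
\dot Z\le-2HZ,\label{Z}\\
-\tfrac13Z\le\dot H+\tfrac12(\rho+p)\le0 .\label{Hdot}
\end{gather}
Thus $H$ is positive and non-increasing. The solution is said to
{\it isotropize} if $Z/H^2\to0$. Then shear, scalar curvature and ordinary
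matter all become negligible.

\medskip\noindent
{\bf Theorem 1} Fix a reference solution with $\bar\phi\to\infty$ and
$\epsilon\le1-\kappa$ for $\tau\ge\tau_*$. Take a future global Bianchi
solution which has $\phi=\bar\phi(0)$ and $P\le\bar P(0)$ initially, and for
which $\phi$ reaches the value $\bar\phi(\tau_*)$. Then $a\to\infty$,
$Z/H^2=O(a^{-2\kappa})$ and $\limsup(-\dot H/H^2)\le1-\kappa$. In particular
the solution isotropizes and is eventually accelerated.

\medskip\noindent
{\bf Proof} Use $\phi$ as the independent variable and regard $P$ as a smooth
function of $(\phi,\rho)$. By (\ref{motion}) and (\ref{Z}),
\begin{equation}
d\rho/d\phi=-3HP\le-\sqrt{3\rho}\,P(\phi,\rho).
\end{equation}
The reference solution satisfies this with equality. The comparison principle
for a scalar ordinary differential equation gives $\rho\le\bar\rho$ at equal
values of $\phi$. At fixed $\phi$ the pressure increases with $\rho$, so also
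$p\le\bar p$. For $\phi\ge\bar\phi(\tau_*)$ we have $\bar p<0$, and hence
$w\le\bar p/\rho\le\bar w$. Thus $\frac32(1+w)\le1-\kappa$ at late times.

Since $d\log\rho/d\log a=-3(1+w)$, it follows that
$a^2\rho\ge C^{-1}a^{2\kappa}$. Therefore $\dot a\ge a\sqrt{\rho/3}$ has a
positive lower bound and $a\to\infty$. By (\ref{Z}) the quantity $a^2Z$ is
non-increasing, so $Z/H^2\le3Z/\rho=O(a^{-2\kappa})$. The remaining assertion
follows from (\ref{Hdot}).

\medskip
The theorem says that shear, negative curvature and ordinary matter only add
friction, and that friction favours acceleration. It will be applied to the
following classes.
\begin{itemize}
\item[(A)] $L=\phi^{-2}\tilde L(X)$ satisfies the dominant energy condition,
has an accelerated $k$-attractor, and $\tilde P$ ranges over an interval
$(0,P_+)$ with $P_+\le\infty$.
\item[(B)] $L=X-V(\phi)$, where $V>0$ and $V'<0$ on an interval
$(\phi_-,\infty)$ and $\alpha:=\limsup_{\phi\to\infty}(-V'/V)<\sqrt2$.
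\item[(B$'$)] As in (B), with $-V'/V\to\alpha$ and, if $\alpha=0$, with
$V''/V'$ bounded for large $\phi$.
\end{itemize}

\noindent
{\bf Theorem 2} In classes (A) and (B) every future global Bianchi solution
has $\phi\to\infty$, isotropizes and is eventually accelerated. In class (A),
$X\to X_*$, so that $y\to0$ relative to the $k$-attractor. In class (B$'$)
every reference solution satisfies conditions 1-3, and relative to it $y\to0$
for every future global Bianchi solution.

\medskip\noindent
{\bf Proof} In class (A) let $r=\frac{\sqrt3}2\tilde P\tilde\rho^{-1/2}$. This
function and its monotonicity properties appear in \cite{ams}, \cite{bcd}.
Equation (\ref{ptilde}) becomes
\begin{equation}\label{r}
\frac{d\tilde P}{d\log\phi}=\frac{2\tilde\rho}{v}
\Big(1-r\sqrt{1+Z/3\rho}\Big),\qquad\hbox{while}\quad
\frac{dr}{d\tilde P}=\frac{\sqrt3(1-w)}{4\sqrt{\tilde\rho}}\ge0 .
\end{equation}
At the attractor value $\tilde P_*$ we have $r=1$ and $w<0$. So $r-1$ is
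non-decreasing and has the sign of $\tilde P-\tilde P_*$. In particular
$\tilde P$ never exceeds the larger of $\tilde P_*$ and its initial value, and
$v$ is bounded. Also $\tilde\rho$ has a positive lower bound, since it
increases with $X$ and $\tilde\rho\ge-\tilde L\ge-\tilde L(X_*)>0$ for
$X\le X_*$. In class (B), $P=v$ is bounded because $\rho$ decreases, and
$\dot P=-3HP-V'$.

In both cases the momentum ($\tilde P$ or $P$) obeys an equation with bounded
friction coefficient and positive source. It therefore stays away from zero
on finite time intervals, and on these $(\phi,X)$ remains in a compact subset
of the domain of $L$. If $\phi$ were bounded for all time, the source and hence
the momentum would have a positive lower bound. So would $\dot\phi$, a
contradiction. Thus $\phi\to\infty$.

These remarks apply to the flat FLRW solution without ordinary matter which
has the same initial $(\phi,P)$. That solution is therefore global. In class
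(A) it has $d\log a/d\log\phi=v^{-1}\sqrt{\tilde\rho/3}\ge C^{-1}$, so it is a
reference solution, and (\ref{r}) with $Z=0$ shows that
$\tilde P\to\tilde P_*$ along it. Theorem 1 now applies to the given Bianchi
solution and yields $Z/\rho\to0$. A second use of (\ref{r}) gives
$\tilde P\to\tilde P_*$ for the Bianchi solution.

In class (B) let $x=\dot\phi/H\in(0,\sqrt6)$. As $d\log a/d\phi=1/x$, we have
$a\to\infty$. From (\ref{Z}) and (\ref{Hdot}),
\begin{equation}\label{x}
\frac{dx}{d\log a}=\Big(3-\frac{x^2}2\Big)\Big(-\frac{V'}V-x\Big)+O(Z/H^2).
\end{equation}
For the flat solution $Z=0$, so $\limsup x\le\alpha$ and
$\limsup\epsilon\le\alpha^2/2<1$. Theorem 1 again applies.

Now assume (B$'$). Theorem 1 and (\ref{Hdot}) give $x^2<2$ at late times, and
then (\ref{x}) gives $x\to\alpha$. Hence $V/H^2\to3-\alpha^2/2$. Let
$W=-V'/(H\dot\phi)=(-V'/V)(V/H^2)/x$. If $\alpha>0$ then
$W\to3-\alpha^2/2$. The same holds if $\alpha=0$, since, as in
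\cite{intermediate},
\begin{equation}
\frac{d\log W}{d\log a}=3-W+\frac{V''}{V'}x-\frac{\dot H}{H^2}=3-W+o(1).
\end{equation}
So all solutions have the same asymptotic form
$P\sim-V'[(3-\alpha^2/2)V]^{-1/2}$ as a function of $\phi$, which means that
$y\to0$. Finally, for a reference solution $c=1$ and
$\eta=2(W-3+\epsilon)\to0$. This gives conditions 1-3.

\medskip
The proof shows that on finite intervals $H$ is bounded and $(\phi,X)$ stays
in a compact subset of the domain. These are the continuation criteria of
\cite{rendall}, Appendix 2. Global existence is thus automatic when ordinary
matter is absent, collisionless, or a perfect fluid of the kind allowed there.

The constant $\sqrt2$ cannot be increased. For $V=V_0e^{-\lambda\phi}$ with
$\lambda>\sqrt2$ there is a negatively curved FLRW solution with $a\propto t$
and $Z/H^2=9-18/\lambda^2$ \cite{halliwell}. Class (B$'$) contains
$\phi^{-m}$ and $V_0+\phi^{-m}$ for $m>0$, $\exp(-\phi^m)$ for $0<m<1$, and
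$(\log\phi)^l\phi^me^{-\lambda\phi}$ for $0<\lambda<\sqrt2$ and large $\phi$.
The tachyon $\tilde L=-V_0\sqrt{1-2X}$ has
$\tilde L'=\tilde\rho=(V_0^2+\tilde P^2)^{1/2}$ and belongs to class (A)
exactly when $V_0>2/\sqrt3$.

\section{Solutions without symmetry}\label{nosym}

From now on there is no ordinary matter. Let $\Sigma$ be a closed orientable
three-manifold. It is parallelizable, and a fixed global frame $Y_i$ is used
to define $C^m$ norms and $H^s$ norms $\|\cdot\|_s$. Fix a reference solution
and define a time function by $\phi=\bar\phi(\tau)$. With vanishing shift the
metric is
\begin{equation}
g=-N^2d\tau^2+h,\qquad N=v^{-1}d\bar\phi/d\tau=n(\tau,y)/\bar H .
\end{equation}
Initial data consist of smooth $(h,k,y)$ on a level set $\tau=\tau_0$
satisfying the constraints, where $k=(2N)^{-1}\d_\tau h$.

Choose an orthonormal frame $e_A$ for the initial metric and propagate it by
$\d_\tau e_A=-Nk_{AB}e_B$. Let $D$ be the connection of $h$, $[ABC]$ the
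permutation symbol and $I$ the identity matrix. Repeated indices are summed.
Define $\omega$ by $h(D_{e_A}e_B,e_C)=[BCM]\omega_{AM}$, and set
\begin{equation}\label{vars}
E_A=E_A^iY_i=\frac{e_A}{\bar H},\quad K_{AB}=\frac{k_{AB}}{\bar H},\quad
\Omega_{AB}=\frac{\omega_{AB}}{\bar H},\quad b_A=-cE_Ay .
\end{equation}
The unknown is $U=(y,E_A^i,K-I,\Omega,b)$. By Appendix 1 it satisfies
\begin{align}
\d_\tau y&=f-n\,\tr K,\label{ey}\\
\d_\tau E_A&=\epsilon E_A-nK_{AB}E_B,\label{eE}\\
\d_\tau K_{AB}&=-n[ACM]E_C\Omega_{MB}+ncE_Ab_B+(\epsilon-n\,\tr K)K_{AB}
\nonumber\\
&\quad+\Big(\frac n2\big((\tr K)^2-|K|^2\big)-\epsilon e^y\Big)I_{AB}
+{\cal Q}_{AB},\label{eK}\\
\d_\tau\Omega_{AB}&=n[ACM]E_CK_{MB}+\epsilon\Omega_{AB}-nK_{AC}\Omega_{CB}
\nonumber\\
&\quad+nc[BCM]b_CK_{MA}+n\big(\Omega*(K-I)\big)_{AB},\label{eO}\\
\d_\tau b_B&=ncE_AK_{AB}+{\cal L}_B .\label{eb}
\end{align}
Here $*$ is a bilinear expression with constant coefficients, ${\cal Q}$ is a
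quadratic form in $(\Omega,b)$, and ${\cal L}$ is linear in $(\Omega,b)$ and
affine in $K$. Their coefficients are smooth functions of $(\tau,y)$. Under
conditions 1 and 2 these functions and each of their $y$-derivatives are
bounded on the strip. The system is symmetric hyperbolic and $U=0$ is a
solution.

The Hamiltonian constraint and the equation for the tracefree part $S$ of $K$
are
\begin{gather}
(\tr K)^2=\mu^2+\tfrac32\big(|S|^2-R/\bar H^2\big),\label{ham}\\
\d_\tau S=(\epsilon-n\,\tr K)S+n\bar H^{-2}
\big(N^{-1}D^2N-{\rm Ric}\big)^{\rm tracefree},\label{eS}
\end{gather}
where ${\rm Ric}$ is the Ricci tensor of $h$ and $D^2N$ is the Hessian. Write
$q=-1-3u(\theta)/\theta^2$ for the local deceleration parameter.

\medskip\noindent
{\bf Theorem 3} Let the reference solution satisfy conditions 1-3. There are
an integer $s$ and a constant $\delta_0>0$ such that any initial data at a
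time $\tau_0\ge\tau_*$ with $\|U(\tau_0)\|_s\le\delta_0$ give rise to a smooth
solution of the Einstein-$k$-essence equations on
$[\tau_0,\infty)\times\Sigma$ with the following properties.
\begin{itemize}
\item[(a)] All causal geodesics are future complete.
\item[(b)] $e^{-2\tau}h$ converges in $C^\infty$ to a Riemannian metric.
\item[(c)] $|\sigma|/\theta+|{\rm Ric}|/\theta^2=O(e^{-2\tau}\bar H^{-2})
=O(e^{-2\kappa\tau})$ uniformly on $\Sigma$.
\item[(d)] $y$, $\theta/\bar H-3$ and $q+1-\epsilon$ decay uniformly and
exponentially in $\tau$. In particular the expansion is eventually accelerated
everywhere.
\end{itemize}

\noindent
{\bf Proof} High derivatives will be allowed to grow at a rate independent of
their order, and decay will be recovered by interpolation. This device is
borrowed from work on big bang singularities \cite{frs}.

Let $C_0$ be the constant in Lemma 2 of Appendix 2, which does not depend on
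$s$. Choose $s\ge4$ so large that $\vartheta=2/(s-\frac32)$ satisfies
\begin{equation}\label{choice}
\vartheta\,(C_0+1+\kappa/2)\le\kappa/4 .
\end{equation}
Put $\delta=\|U(\tau_0)\|_s$ and $\hat\tau=\tau-\tau_0$. Let $[\tau_0,T)$ be
the maximal interval on which (\ref{ey})-(\ref{eb}) has a smooth solution with
\begin{equation}\label{boot}
\|U\|_{C^1}\le\delta^{1/2}.
\end{equation}
Sobolev embedding gives $T>\tau_0$ for small $\delta_0$. By Lemma 1 of
Appendix 1 the solution comes from a solution of the field equations, so
(\ref{vars}), (\ref{ham}) and (\ref{eS}) hold. Constants $C$ below may depend
on $s$ but not on $\delta$, $\tau_0$ or $T$, and $\delta_0$ is decreased as
needed. Lemma 2 gives
\begin{equation}\label{high}
\|U\|_s\le\delta e^{(C_0+1)\hat\tau}.
\end{equation}

Next the equations are integrated at a fixed point of $\Sigma$. By
(\ref{boot}), $|nK-I|\le C\delta^{1/2}$. Condition 1 and (\ref{eE}) give
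$\d_\tau|E|\le-\frac34\kappa|E|$. Using the definition of $b$ and
(\ref{boot}),
\begin{equation}
|E|+|b|+|E_AU|\le C\delta e^{-3\kappa\hat\tau/4}.
\end{equation}
This controls every term containing a spatial derivative. Equation (\ref{eO})
now implies
$\d_\tau|\Omega|\le-\frac34\kappa|\Omega|+C\delta e^{-3\kappa\hat\tau/4}$, so
that $|\Omega|\le C\delta e^{-\kappa\hat\tau/2}$. It follows from
(\ref{einstein}) and (\ref{hess}) that
\begin{equation}
\bar H^{-2}\big(|{\rm Ric}|+N^{-1}|D^2N|\big)
\le C\big(|E_AU|+|\Omega|^2+|b|^2\big)\le C\delta e^{-\kappa\hat\tau/2}.
\end{equation}
Since $\epsilon-n\,\tr K\le-1$, equation (\ref{eS}) and then (\ref{ham}) give
\begin{equation}\label{trace}
|S|+|\tr K-\mu|\le C\delta e^{-\kappa\hat\tau/2}.
\end{equation}
Condition 3 has not been used so far. Write (\ref{ey}) as
\begin{equation}\label{yode}
\d_\tau y=G(\tau,y)-n(\tr K-\mu).
\end{equation}
By (\ref{G}), condition 3 and the boundedness of $\d_y^2G$, we have
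$yG\le-\frac34\kappa y^2$. Hence $|y|\le C\delta e^{-\kappa\hat\tau/2}$. As
$|\mu-3|\le C|y|$, altogether
\begin{equation}\label{low}
\|U\|_{C^0}\le C\delta e^{-\kappa\hat\tau/2}.
\end{equation}

The Gagliardo-Nirenberg inequality on $\Sigma$ states that, for integers
$1\le m<j-\frac32$,
\begin{equation}\label{gn}
\|U\|_{C^m}\le C_{m,j}\|U\|_{C^0}^{1-\beta}\|U\|_j^{\beta},\qquad
\beta=m/(j-\tfrac32).
\end{equation}
With $m=2$ and $j=s$, it combines with (\ref{choice}), (\ref{high}) and
(\ref{low}) to give $\|U\|_{C^2}\le C\delta e^{-\kappa\hat\tau/4}$. For small
$\delta_0$ this strictly improves (\ref{boot}). The continuation criterion
recalled in Appendix 2 shows that $T=\infty$.

Since $\|U\|_{C^1}$ is now integrable, Lemma 2 gives
$\|U\|_j=O(e^{C_0\tau})$ for every $j$. By (\ref{low}) and (\ref{gn}) every
$C^m$ norm of $U$ is $O(e^{-\kappa\tau/4})$. By the equations the same is true
of $\d_\tau U$. This proves (d), because
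\begin{equation}
q+1=\frac{3(\epsilon\,\tr K-\d_\tau\tr K)}{n(\tr K)^2}.
\end{equation}
The frame $e^\tau e_A$ is orthonormal for $e^{-2\tau}h$ and solves a linear
ordinary differential equation with matrix $I-nK$. This matrix is integrable
in every $C^m$ norm, so the frame converges smoothly to a frame. This is (b).

It follows that $|{\rm Ric}|$ and $N^{-1}|D^2N|$ are $O(e^{-2\tau})$. By
(\ref{eS}) the quantity $\psi=e^{2\tau}\bar H^2|S|$ satisfies
$\d_\tau\psi\le(-1-\epsilon+o(1))\psi+O(1)$. It is therefore bounded, which
proves (c).

For (a), write the tangent of a future inextendible causal geodesic as
${\cal E}u+\xi$, with $\xi$ spatial and $|\xi|\le{\cal E}$. Since $\Sigma$ is
compact, $\tau\to\infty$ along the geodesic. The geodesic equation and the
positivity of $k$ give
\begin{equation}
d{\cal E}/d\tau=-\xi(N)-Nk(\xi,\xi)/{\cal E}\le nc|b|\,{\cal E}.
\end{equation}
As $|b|$ is integrable, ${\cal E}$ is bounded. The lapse $N=n/\bar H$ has a
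positive lower bound, so the affine length $\int N{\cal E}^{-1}d\tau$ is
infinite. This completes the proof.

\medskip
On a torus the reference solution itself has $U\to0$. By continuous dependence
on finite intervals, Theorem 3 includes its nonlinear stability from any
initial time. Taking $\phi$ constant initially is only a choice of slice,
since by Cauchy stability the development of a general small perturbation
contains a level set of $\phi$ carrying nearby data. In particular small
perturbations form no shocks or caustics, a danger pointed out in
\cite{rendall}.

The theorem is also non-vacuous on every $\Sigma$. Take any metric $h_0$, put
$h=\ell^2h_0$ and $k=\bar H(\tau_0)h$, and solve the Hamiltonian constraint
$\rho=\bar\rho+R/2$ for $y$. Then $U(\tau_0)\to0$ as $\ell\to\infty$.

Condition 3 fails in one important case. Let $L=L(X)$ be smooth near a point
$X_0>0$ with
\begin{equation}\label{ghost}
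L(X_0)<0,\qquad L'(X_0)=0,\qquad L''(X_0)>0,
\end{equation}
and restrict it to $X$ slightly larger than $X_0$. This is a ghost condensate
\cite{ghost}. It includes $L=X^2-2X$, the example of kinetically driven
acceleration in \cite{rendall}. For small $P_0>0$ there is a reference solution
with $\bar P=P_0e^{-3\tau}$, and along it the sound speed tends to zero.

\medskip\noindent
{\bf Theorem 4} For this reference solution Theorem 3 holds with two changes.
The convergence in (b) is in $C^2$, and $y$ converges in $C^2$ to a function
on $\Sigma$ which need not vanish.

\medskip\noindent
{\bf Proof} By (\ref{ghost}), $\rho$, $v$ and $c^2/P$ are smooth positive
functions of $P=P_0e^{y-3\tau}$ up to $P=0$. Hence conditions 1 and 2 hold and
$f=3$. Moreover $n-1$ and $\mu-3$ vanish at $y=0$ and are $O(e^{-3\tau})$
together with their $y$-derivatives.

The previous proof is unchanged up to (\ref{trace}). Since
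$|G|\le Ce^{-3\tau}|y|$, equation (\ref{yode}) gives $|y|\le C\delta$. Let
$U'$ be obtained from $U$ by replacing $y$ by $\d_\tau y=3-n\,\tr K$. Then
(\ref{low}) holds for $U'$, and $\|U'\|_s\le C\|U\|_s$ by the Moser estimates.
Interpolation gives $\|U'\|_{C^2}\le C\delta e^{-\kappa\hat\tau/4}$.
Integrating in time shows that $\|y\|_{C^2}\le C\delta$. This improves
(\ref{boot}), so $T=\infty$, and $y$ converges in $C^2$. Finally $nK-I$ decays
exponentially in $C^2$, and $\d_\tau K$ does so in $C^0$ by (\ref{eK}). The
other conclusions follow as before.

\section{Solutions with large initial data}\label{large}

In the system (\ref{ey})-(\ref{eb}) the value $E=0$ is regular, and there the
points of $\Sigma$ evolve as independent Bianchi I universes. This makes it
possible to turn the long wavelength approximation of \cite{sb} into a global
existence proof.

\medskip\noindent
{\bf Theorem 5} Let $L$ belong to class (A) or (B$'$), and fix an initial value
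$\phi_0$ of the field. As reference take the $k$-attractor in the first case
and any reference solution in the second, with $\bar\phi(0)=\phi_0$. The
following data on a closed orientable $\Sigma$ have smooth future global
developments satisfying (a)-(d).

(i) All data sufficiently close, in a sufficiently high Sobolev norm, to any
given expanding locally homogeneous data of Bianchi type I-VIII.

(ii) For all sufficiently large $\ell$, the data
\begin{equation}\label{long}
h=\ell^2h_0,\qquad k=\ell^2k_0,\qquad \rho=\rho_0+\tfrac12\ell^{-2}R(h_0).
\end{equation}
Here $h_0$ is any Riemannian metric, and $k_0$ is any symmetric tensor with
${\rm div}\,k_0=d\,\tr k_0$ and $\tr k_0>0$ for which
$\rho_0=\frac12((\tr k_0)^2-|k_0|^2)$ takes values in the range of
$\rho(\phi_0,\cdot)$.

\medskip\noindent
{\bf Proof} Suppose that $U_\circ$ is a smooth solution of
(\ref{ey})-(\ref{eb}) on $[0,\infty)\times\Sigma$ with
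$\|U_\circ\|_s\to0$. Choose $\tau_1\ge\tau_*$ with
$\|U_\circ(\tau_1)\|_s<\delta_0$. By continuous dependence, data close to
$U_\circ(0)$ in $H^{s+1}$ give a solution up to $\tau_1$ with
$\|U(\tau_1)\|_s<\delta_0$. If they come from a solution of the constraints,
Lemma 1 and Theorem 3 apply. It remains to find $U_\circ$.

In case (i) take the locally homogeneous solution. It is global, and Theorem 2
gives $\tau\to\infty$, $y\to0$ and $Z/H^2\to0$, hence $K\to I$. Also $b=0$.
Locally $e_A=O_{AB}\zeta_B$, where $O$ is a smooth time-independent orthogonal
matrix and $\zeta_B$ is a left invariant frame obeying the same transport law.
Since $nK\to I$, the matrix relating $\zeta_B(\tau)$ to $\zeta_B(0)$ is bounded
by $e^{-\tau+o(\tau)}$ and its inverse by $e^{\tau+o(\tau)}$. The structure
constants of $\zeta_B(\tau)$ contain two factors of the first kind and one of
the second. So $E$, $\Omega$ and their spatial derivatives are bounded by
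$e^{-\tau+o(\tau)}/\bar H$, which tends to zero by condition 1. The matrix
$K-I$ depends on position only through $O$. Thus $\|U_\circ\|_s\to0$.

In case (ii) the data (\ref{long}) satisfy the constraints. Use $\ell^{-1}$
times a fixed orthonormal frame of $h_0$. As $\ell\to\infty$, $U(0)$ converges
smoothly to a limit with $E=\Omega=b=0$. Let $U_\circ$ be the solution with
this initial value. It keeps $E=\Omega=b=0$, and at each point $(y,K)$ solves
the Bianchi I equations, including (\ref{ham}) with $R=0$. By Theorem 2 it is
global and tends to $(0,I)$ at each point.

After eliminating $\tr K$ by (\ref{ham}), the pair $(y,S)$ satisfies a closed
system of ordinary differential equations. Its linearization at the origin is
diagonal, with entries $-(3-\epsilon+\eta)$ and $-(3-\epsilon)$, both at most
$-\kappa$ for $\tau\ge\tau_*$. The derivatives of its right hand side with
respect to $(y,S)$ are bounded near the origin uniformly in $\tau$. So for
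$\tau\ge\tau_*$ a fixed small open ball is forward invariant. Solutions in it
decay exponentially, and by induction in the variational equations so do their
derivatives of each order with respect to the initial values. Each trajectory
enters the ball, and by compactness of $\Sigma$ all have done so by some finite
time. Hence $\|U_\circ\|_s\to0$.

\medskip
For example, in (ii) one may take $k_0=H_0h_0+\sigma_0$ with $H_0>0$ constant
and $\sigma_0$ transverse and tracefree. For quintessence or the tachyon the
only restriction is then $3H_0^2-\frac12|\sigma_0|^2>V(\phi_0)$, where
$V=V_0\phi^{-2}$ for the tachyon. Shear may dominate the initial expansion, and
the density contrast need not be small.

\section{Conclusions and outlook}

For $k$-essence with timelike gradient, uniform acceleration and stability
among flat FLRW models imply nonlinear stability without symmetry, given the
regularity in condition 2. This settles the future stability of all
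accelerated $k$-attractors satisfying (\ref{basics}), and of a broad class of
quintessence models with decaying potential. The threshold of acceleration is
the natural one. If $\epsilon\ge1$ then $e^\tau\bar H$ is bounded, and a
non-flat limit in (b) is incompatible with decay of
$|{\rm Ric}|/\bar H^2$. In the homogeneous case Theorem 2 answers the question
about $k$-attractors left open in \cite{rendall}, for the class (A), and the
question about asymptotically exponential potentials raised in
\cite{intermediate}.

Some restrictions remain. Ordinary matter has been included only in the
homogeneous case. The field must be monotone, so oscillations about a minimum
of the potential, which \cite{rendall} and \cite{ring08} allow, are not
covered. The reduction is special to four dimensions and the slices are
closed, whereas the theorem of \cite{ring09} for the exponential potential is
local in space and also holds in higher dimensions. Adding a second matter
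field without symmetry is a natural next problem.

\vskip 10pt\noindent
{\bf Appendix 1. The hyperbolic reduction}

\noindent
Comoving Fermi propagated frames were used for fluids in \cite{friedrich98}
and for quintessence in \cite{amv}, with the Weyl tensor as an unknown. Systems
for the connection coefficients alone, made symmetric with the help of the
constraints, occur for the vacuum equations in \cite{erw}, \cite{fs}. The
reduction below is of the second kind. The factor $c$ in the definition of $b$
keeps it regular as $c\to0$.

\medskip\noindent
{\bf Lemma 1} The variables $U$ of a solution of the Einstein-$k$-essence
equations satisfy (\ref{ey})-(\ref{eb}). This system is symmetric hyperbolic
when $K$ and $\Omega$ are regarded as arbitrary $3\times3$ matrices.
Conversely, a smooth solution of it on $[\tau_0,T)\times\Sigma$ whose initial
value comes from a solution of the constraints comes from a solution of the
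Einstein-$k$-essence equations.

\medskip\noindent
{\bf Proof} Since $u=N^{-1}\d_\tau$ and $\d_y\rho=vP$, equation (\ref{motion})
is (\ref{ey}). Equation (\ref{eE}) is the transport law of the frame. Put
$\nu_A=e_A\log N=-c^2e_Ay=\bar Hcb_A$. The constraints and the evolution
equation for $k$ are
\begin{gather}
R+\theta^2-|k|^2=2\rho,\qquad D_Ak_{AB}=e_B\theta,\label{constraints}\\
u(k_{AB})=-\theta k_{AB}-R_{AB}+D_A\nu_B+\nu_A\nu_B
+\tfrac12(\rho-p)I_{AB}.\label{adm}
\end{gather}

The curvature of $h$ is
$h(R(e_A,e_B)e_C,e_M)=[CMJ](e_A\omega_{BJ}-e_B\omega_{AJ})+\omega*\omega$.
With ${\cal B}_{AB}=[ACM]e_C\omega_{MB}$, contraction gives
$R_{AB}={\cal B}_{BA}-(\tr{\cal B})I_{AB}+\omega*\omega$. By the symmetry of
the Ricci tensor,
\begin{equation}\label{einstein}
R_{AB}-\tfrac12RI_{AB}=[ACM]e_C\omega_{MB}+\omega*\omega .
\end{equation}
Also $N^{-1}D_AD_BN=D_A\nu_B+\nu_A\nu_B$ and $E_Ac=-(\d_y\log c)b_A$, so
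\begin{equation}\label{hess}
\bar H^{-2}N^{-1}D_AD_BN=cE_Ab_B+(c^2-\d_y\log c)b_Ab_B+c\,\Omega*b .
\end{equation}
Substitute (\ref{einstein}) and (\ref{hess}) into (\ref{adm}), eliminate $R$
by (\ref{constraints}), and use $\rho+p=2\epsilon\bar H^2e^y/n$. The result is
(\ref{eK}).

Since $\d_\tau h=2Nk$, the time derivative of the connection $D$ has
components $D_A(Nk)_{BC}+D_B(Nk)_{AC}-D_C(Nk)_{AB}$. Together with the
transport law this gives, for $\gamma_{ABC}=h(D_{e_A}e_B,e_C)$,
\begin{equation}
\d_\tau\gamma_{ABC}=D_B(Nk)_{AC}-D_C(Nk)_{AB}-Nk_{AM}\gamma_{MBC}.
\end{equation}
Equivalently,
\begin{equation}
u(\omega_{AB})=[BCM](D_Ck_{MA}+\nu_Ck_{MA})-k_{AC}\omega_{CB}.
\end{equation}
The momentum constraint says precisely that $[BCM]D_Ck_{MA}$ is symmetric in
$A$ and $B$. Exchange these indices in that term and note that
$D_Ck_{MB}=e_Ck_{MB}+\omega*(k-\bar HI)$. This gives (\ref{eO}).

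Differentiating $b_B=-cE_By$ and using (\ref{ey}) and (\ref{eE}) gives
\begin{align}
\d_\tau b_B&=ncE_B\tr K-nK_{BC}b_C\nonumber\\
&\quad+\big(\epsilon+\d_\tau\log c+(f-n\,\tr K)\d_y\log c+\d_yf
+nc^2\tr K\big)b_B ,
\end{align}
where $\d_\tau\log c$ is taken at fixed $y$. By the momentum constraint
$E_B\tr K=E_AK_{AB}+\Omega*K$, and (\ref{eb}) follows.

For each fixed $B$ regard $K_{AB}$ and $\Omega_{AB}$ as vectors ${\bf K}$ and
${\bf\Omega}$. If $\chi_A$ is the symbol of $E_A$, the spatial principal symbol
acts by
\begin{equation}
({\bf K},{\bf\Omega},b_B)\mapsto
n\,(-\chi\times{\bf\Omega}+c\,b_B\chi,\ \chi\times{\bf K},\
c\,\chi\cdot{\bf K})
\end{equation}
and is zero on $(y,E)$. This map is symmetric.

For the converse, note that $E_A$ remains a frame because (\ref{eE}) is linear
in $E$. So $(y,E)$ defines a metric $g$, and $\phi=\bar\phi(\tau)$. Let $T'$ be
the supremum of the times up to which $(g,\phi)$ solves the field equations and
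has $U$ as its variables. Suppose that $T'<T$. By continuity, or by hypothesis
if $T'=\tau_0$, $U(T')$ comes from a solution of the constraints. A level set
of $\phi$ is spacelike for both $g$ and the characteristic metric of the field.
Under (\ref{basics}) smooth data on such a hypersurface have a smooth local
development (\cite{rendall}, Section 2). Near that compact hypersurface the
development is foliated by level sets of $\phi$, and the frame can be
propagated as above. The resulting variables solve (\ref{ey})-(\ref{eb}), so by
uniqueness they coincide with $U$ beyond $T'$. This contradiction gives $T'=T$.

\vskip 10pt\noindent
{\bf Appendix 2. The energy estimate}

\noindent
The following facts about quasilinear symmetric hyperbolic systems on a closed
manifold are standard (\cite{kato}; \cite{taylor}, Chapter 16). Smooth data
give a unique smooth local solution. It continues as long as its $C^1$ norm is
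bounded and its values stay in a compact subset of the domain of the
coefficients. On a compact time interval of existence, data which are close in
$H^{s+1}$, $s\ge3$, give solutions on the same interval which are close in
$H^s$.

\medskip\noindent
{\bf Lemma 2} Assume conditions 1 and 2. There is a constant $C_0$, and for
each $s$ a constant $C_s$, such that smooth solutions of
(\ref{ey})-(\ref{eb}) with $\tau\ge\tau_*$ and $|U|\le\min(1,y_*)$ satisfy
\begin{equation}
\frac d{d\tau}\|U\|_s\le\big(C_0+C_s\|U\|_{C^1}\big)\|U\|_s .
\end{equation}

\noindent
{\bf Proof} The system has the form
\begin{equation}
\d_\tau U={\cal A}^i(\tau,U)Y_iU+{\cal F}_1(\tau)U+{\cal F}_2(\tau,U).
\end{equation}
The matrices ${\cal A}^i$ are symmetric and vanish at $U=0$, being linear in
$E$. The term ${\cal F}_2$ vanishes to second order at $U=0$. The matrix
${\cal F}_1$ and each $U$-derivative of ${\cal A}^i$ and ${\cal F}_2$ are
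bounded uniformly in $\tau$. Let $C_0$ be the supremum of the operator norm of
${\cal F}_1$.

Take $\|U\|_s^2$ to be the sum of $\|Y^JU\|_{L^2}^2$ over all products $Y^J$ of
at most $s$ of the $Y_i$. Since ${\cal F}_1$ is constant in space,
\begin{equation}
\d_\tau Y^JU={\cal A}^iY_iY^JU+{\cal F}_1Y^JU+[Y^J,{\cal A}^iY_i]U
+Y^J{\cal F}_2 .
\end{equation}
Pair this with $Y^JU$ in $L^2$. After integration by parts the first term
contributes at most $C\|U\|_{C^1}\|Y^JU\|^2_{L^2}$. The second contributes at
most $C_0\|Y^JU\|^2_{L^2}$. The Moser estimates (\cite{taylor}, Chapter 13)
bound the $L^2$ norm of the last two terms by
\begin{equation}
C_s\big(\|{\cal A}\|_{C^1}\|U\|_s+\|{\cal A}\|_s\|U\|_{C^1}
+\|U\|_{C^0}\|U\|_s\big)\le C_s'\|U\|_{C^1}\|U\|_s .
\end{equation}
Summing over $J$ proves the lemma.

\end{document}
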